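\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{tablesymb}[equation]{Table of Symbols}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\ok}{\overline{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oZ}{\overline{\mathcal{Z}}}
\newcommand{\oL}{\overline{\mathcal{L}}}
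\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Lis}{\Li^{\star}}
\newcommand{\power}[2]{{#1 [\![ #2 ]\!]}}
\newcommand{\laurent}[2]{{#1 (\!( #2 )\!)}}

\title[Algebraic relations among $v$-adic multiple zeta values]{Algebraic relations among $v$-adic multiple zeta values: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be the rational function field over a finite field and let $v$ be a finite place of $k$. Chang, Chen and Mishiba proved that every $\ok$-algebraic relation among $\infty$-adic multiple zeta values also holds among the $v$-adic ones. We give a short proof by comparing two solutions of one triangular system of Frobenius difference equations. No transcendence theorem is quoted: the place of Yu's sub-$t$-module theorem is taken by a dimension count based on the Riemann--Roch theorem.
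\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical conjecture}
An \emph{index} is a tuple $\fs=(s_1,\ldots,s_r)$ of positive integers, and its weight is $\wt(\fs):=s_1+\cdots+s_r$. When $s_1>1$, one attaches to $\fs$ the real multiple zeta value (MZV)
\[
\zeta(\fs):=\sum_{n_1>\cdots>n_r\geq 1}n_1^{-s_1}\cdots n_r^{-s_r}
\]
and, for each prime $p$, Furusho's $p$-adic MZV $\zeta_p(\fs)$ \cite{F04}. It is conjectured that a polynomial relation over $\QQ$ among the $\zeta(\fs)$ always remains true for the $\zeta_p(\fs)$. By \cite{FJ07}, this would follow from the conjecture of Ihara, Kaneko and Zagier \cite{IKZ06} on regularized double shuffle relations. The function field counterpart is a theorem of Chang, Chen and Mishiba \cite{CCM22}, and our purpose is to give an elementary proof of it.

\subsection{The main result}
Put $A:=\Fq[\theta]$ and $k:=\Fq(\theta)$. Fix a monic irreducible polynomial $v\in A$, and an algebraic closure $\ok$ of $k$ with embeddings over $k$ into $\CC_\infty$ and $\CC_v$. Thakur's $\infty$-adic MZV \cite{T04} at an index $\fs$ is
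\[
\zeta_A(\fs):=\sum a_1^{-s_1}\cdots a_r^{-s_r}\in k_\infty,
\]
summed over monic $a_i\in A$ with $\deg_\theta a_1>\cdots>\deg_\theta a_r$. By \cite{T10}, any two of these values obey a \emph{$q$-shuffle relation}, that is, a finite expansion
\begin{equation}\label{E:shuffle}
\zeta_A(\fs)\,\zeta_A(\fs')=\sum_j \epsilon_j\,\zeta_A(\fs_j),\qquad \epsilon_j\in\FF_p.
\end{equation}
The $v$-adic MZV's $\zeta_A(\fs)_v\in k_v$ were introduced by Chang and Mishiba \cite{CM21}, who showed that they inherit the linear relations of the $\zeta_A(\fs)$. Their definition is recalled in Sec.~\ref{S:vMZV}. Write $\oZ$ and $\oZ_v$ for the $\ok$-spans of $1$ together with the $\infty$-adic and the $v$-adic MZV's respectively. We reprove the following two statements.

\begin{theorem}[{\cite[Thm.~1.2.2]{CCM22}}]\label{T:1}
Let $\fs_1,\ldots,\fs_m$ be indices and $g\in\ok[X_1,\ldots,X_m]$. For every finite place $v$,
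\[
g(\zeta_A(\fs_1),\ldots,\zeta_A(\fs_m))=0\quad\Longrightarrow\quad g(\zeta_A(\fs_1)_v,\ldots,\zeta_A(\fs_m)_v)=0.
\]
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2.3]{CCM22}}]\label{T:2}
For every finite place $v$:
\begin{enumerate}
\item The relations \eqref{E:shuffle} hold with $\zeta_A(-)_v$ in place of $\zeta_A(-)$.
\item $\oZ_v$ is a $\ok$-algebra, and $\zeta_A(\fs)\mapsto\zeta_A(\fs)_v$ defines a surjective $\ok$-algebra homomorphism $\oZ\to\oZ_v$ whose kernel contains $\zeta_A(q-1)$.
\end{enumerate}
\end{theorem}

\subsection{Ideas of the proof}
Both kinds of MZV's are given by the same linear combinations of values of Carlitz multiple star polylogarithms (CMSPL's), so the task is to transport relations among those values. In \cite{CCM22}, linear relations are transported by Yu's sub-$t$-module theorem \cite{Yu97}. Products are then treated separately: uniformization and division points are used to rewrite each value through series that converge at both places, and to these the stuffle product applies.

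We treat relations of all degrees at once. Any finite set of CMSPL values gives rise to a triangular system of Frobenius difference equations. It has a solution $F$ in power series in $t$, whose value at $t=\theta$ yields the $\infty$-adic CMSPL's, and a solution $f$ in formal Laurent series in $1/t$. The desired homomorphism $\phi_v$ is the bottom arrow of the diagram
\[
\xymatrix{
\ok[t][F] \ar@{->>}[d]_{t=\theta} \ar@{->>}[rr]^{F\,\mapsto f} && \ok[t][f] \ar[d]^{\ev_v}\\
\ok[F(\theta)] \ar@{-->}[rr]^{\phi_v} && \CC_v,
}
\]
and it exists for three reasons.
\begin{enumerate}
\item The kernel of the left arrow is generated by $t-\theta$ (Theorem~\ref{T:lift}).
\item The series $f$ can be summed $v$-adically at $t=\theta$, and this evaluation $\ev_v$ yields the $v$-adic CMSPL's even where their defining series diverge (Theorem~\ref{T:key}).
\item The top arrow is well defined, by a comparison of degrees in $t$ (Lemma~\ref{L:transfer}).
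\end{enumerate}
Apart from the formula \eqref{E:MZV} on which the definition of $\zeta_A(\fs)_v$ rests, the only result quoted in the proof of Theorem~\ref{T:1} is the Riemann--Roch theorem. In particular we do not assume the linear case \cite{CM21}, and we need neither uniformization, nor division points, nor any product formula.

Several ingredients have precedents. The series $F$ originate in work of Papanikolas \cite{P08}; for higher depth see \cite{AT09, C14}, and for the star version \cite{CGM21}. Theorem~\ref{T:lift} is a variant of the Anderson--Brownawell--Papanikolas criterion \cite[Thm.~3.1.1]{ABP04}, and our contribution there is only the short proof. It iterates the functional equation as in Mahler's method, which Denis brought to this subject (see \cite{D06}); compare also the use of dimension estimates in \cite{AF23}. At points where the polylogarithms converge $v$-adically, deformation series in $1/v(t)$ were constructed by Chen \cite{Ch23b} for $\deg_\theta v=1$ and by Tsui \cite{Ts26} for all $v$. The work closest to step (3) is that of Matsuzuki \cite{M26}. For such points and $\deg_\theta v=1$, he compares the $\infty$-adic and $v$-adic series by difference Galois theory to bound $v$-adic transcendence degrees from below, and he relies on \cite{CCM22} for the direction considered here. Our proof of (3) uses the familiar device of twisting a minimal relation, as in \cite{C14}.

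\subsection{Organization of this paper}
Sec.~\ref{S:prelim} contains the definitions and the difference equations. Steps (1) and (2) occupy Sec.~\ref{S:lift} and Sec.~\ref{S:key}, which are independent of each other. In Sec.~\ref{S:main} we carry out step (3) and deduce the two theorems.

\section{Preliminaries}\label{S:prelim}

\subsection{Notations}

\begin{tablesymb}
The following notation is fixed.

\medskip
\noindent
\begin{tabular}{lcl}
$\NN$ &$=$& $\{1,2,3,\ldots\}$.\\
$p$ &$=$& the characteristic of $\Fq$.\\
$|\cdot|_\infty$, $|\cdot|_v$ &$=$& the absolute values with $|\theta|_\infty=q$ and $|v|_v=q^{-\deg_\theta v}$.\\
$k_\infty$, $k_v$ &$=$& the corresponding completions of $k$.\\
$\CC_\infty$, $\CC_v$ &$=$& completed algebraic closures of $k_\infty$ and $k_v$.\\
$v(t)$ &$=$& the polynomial $v$ written in a new variable $t$, so that $v=v(\theta)$.\\
$\|\bx\|_v$ &$=$& $\max_i|x_i|_v$ for a vector $\bx=(x_i)$ over $\ok$.\\
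$\tilde{\fs}$, $\tilde{\bu}$ &$=$& the tuples $\fs$, $\bu$ in reverse order.\\
$\cK$ &$=$& $\laurent{\ok}{1/t}$, with its degree function $\deg_t$.
\end{tabular}
\end{tablesymb}

For a series $f$ in $t$ or in $1/t$, the twist $f^{(n)}$ is obtained by raising every coefficient to the power $q^n$. Matrices are twisted entry by entry, and $\tau$ denotes the operator $f\mapsto f^{(1)}$.

Let $\TT$ be the ring of series $\sum_{i\geq0}a_it^i\in\power{\CC_\infty}{t}$ such that $|a_i\theta^i|_\infty\to0$ and all the $a_i$ lie in the closure of a single finite extension of $k$. It contains $\ok[t]$, it is stable under $\tau$, and $f\mapsto f(\theta)$ is a ring homomorphism $\TT\to\CC_\infty$.

\subsection{CMSPL's and their difference equations}
Put $\LL_i:=\prod_{j=1}^i(t-\theta^{q^j})$ for $i\geq0$, with $\LL_0=1$. The CMSPL attached to $\fs\in\NN^r$ is
\[
\Lis_\fs(z_1,\ldots,z_r):=\sum_{i_1\geq\cdots\geq i_r\geq0}\ \prod_{j=1}^r\frac{z_j^{q^{i_j}}}{\LL_{i_j}(\theta)^{s_j}}.
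\]
Writing $\rho_j:=q^{s_jq/(q-1)}$, we evaluate it on the set
\[
\DD_\fs:=\{\bu\in\ok^r : |u_1|_\infty<\rho_1,\ \ |u_j|_\infty\leq\rho_j\ (2\leq j\leq r),\ \ \|\bu\|_v\leq1\}.
\]

To match the conventions of \cite{CM19, CCM22}, we attach to a pair $(\fs,\bu)$ the value $\Lis_{\tilde\fs}(\tilde\bu)$ at the reversed tuples. Put $d_m:=s_m+\cdots+s_r$. Our basic object is the system
\begin{equation}\label{E:system}
Y_m^{(1)}=(t-\theta^q)^{d_m}\,(Y_m-u_mY_{m+1})\qquad(1\leq m\leq r),\qquad Y_{r+1}:=1.
\end{equation}

\begin{lemma}\label{L:F}
If $\tilde\bu\in\DD_{\tilde\fs}$, then \eqref{E:system} has a solution $(F_1,\ldots,F_r)\in\TT^r$ with $F_1(\theta)=\Lis_{\tilde\fs}(\tilde\bu)$.
\end{lemma}

\begin{proof}
Set
\[
F_m:=\sum_{0\leq i_m\leq\cdots\leq i_r}\ \prod_{j=m}^r\frac{u_j^{q^{i_j}}}{\LL_{i_j}^{s_j}}.
\]
For the norm $\sum a_it^i\mapsto\max_i|a_i\theta^i|_\infty$, the series $u_j^{q^i}/\LL_i^{s_j}\in\TT$ has norm $\rho_j(|u_j|_\infty/\rho_j)^{q^i}$. This is bounded in $i$ for every $j$, and tends to $0$ for $j=r$. Hence $F_m\in\TT$, and $F_1(\theta)$ is as stated. The terms with $i_m=0$ add up to $u_mF_{m+1}$. Since $\LL_{i+1}=(t-\theta^q)\LL_i^{(1)}$, the other terms add up to $(t-\theta^q)^{-d_m}F_m^{(1)}$.
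\end{proof}

\subsection{$v$-adic MZV's}\label{S:vMZV}
We recall the definitions of \cite{CM19, CM21}. Let $\fs\in\NN^r$ and $\bu\in\ok^r$ with $\|\bu\|_v\leq1$, and put $d:=d_1+\cdots+d_r$. Label the coordinates of $\ok^d$ by the pairs $(m,j)$ with $1\leq m\leq r$ and $1\leq j\leq d_m$, in lexicographic order. Define $N,E\in\Mat_d(\ok)$ and a column vector $\bv\in\ok^d$ by
\begin{align*}
N_{(m,j),(m,j+1)}&:=1 &&(1\leq j<d_m),\\
E_{(m,d_m),(n,1)}&:=(-1)^{n-m}u_m\cdots u_{n-1} &&(m\leq n\leq r),\\
\bv_{(m,d_m)}&:=(-1)^{r-m}u_m\cdots u_r,
\end{align*}
all other entries being $0$ and empty products being $1$. Let $\be_m$ be the row vector that extracts the coordinate $(m,d_m)$. Thus $\be_mN=0$, and $\be_1$ extracts the $\wt(\fs)$-th coordinate.

Put $T:=\theta I_d+N$. The $t$-module $G=G_{\fs,\bu}$ is given by the $\Fq$-algebra homomorphism $a\mapsto[a]$ from $\Fq[t]$ to $\Mat_d(\ok)[\tau]$ with $[t]=T+E\tau$. Its logarithm $\log_G=\sum_{i\geq0}P_i\tau^i$ is the series with $P_0=I_d$ and $T\circ\log_G=\log_G\circ[t]$, that is,
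\begin{equation}\label{E:log}
TP_i=P_iT^{(i)}+P_{i-1}E^{(i-1)}\qquad(i\geq1).
\end{equation}
These equations determine the $P_i$, because $T$ and $T^{(i)}$ have no common eigenvalue.

There is a nonzero $a\in\Fq[t]$ with $\|[a]\bv\|_v<1$. Indeed, the residues of $\theta,u_1,\ldots,u_r$ at $v$ generate a finite field over $\Fq$, so the reduction of $\bv$ lies in a finite $\Fq[t]$-module. For such an $a$ one defines
\begin{equation}\label{E:vLi}
\Lis_{\tilde\fs}(\tilde\bu)_v:=\frac{(-1)^{r-1}}{a(\theta)}\sum_{i\geq0}\be_1P_i\,([a]\bv)^{(i)}\in\CC_v.
\end{equation}
The series converges and the value does not depend on $a$; both facts will also come out of the proof of Theorem~\ref{T:key}.

Finally, \cite[Thm.~5.2.5]{CM21} attaches to each index $\fs$ finitely many explicit triples $(b_\ell,\fs_\ell,\bu_\ell)$, with $b_\ell\in k$ and $\bu_\ell\in\DD_{\fs_\ell}$, for which
\begin{equation}\label{E:MZV}
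\zeta_A(\fs)=\sum_\ell b_\ell\Lis_{\fs_\ell}(\bu_\ell).
\end{equation}
Here we have absorbed signs and Carlitz factorials into $b_\ell$. With the same triples, one sets
\begin{equation}\label{E:vMZV}
\zeta_A(\fs)_v:=\sum_\ell b_\ell\Lis_{\fs_\ell}(\bu_\ell)_v.
\end{equation}

\section{A dimension count}\label{S:lift}

In this section we show that relations among values at $t=\theta$ come from relations among functions.

\subsection{The crucial result}

\begin{theorem}[{cf.~\cite[Thm.~3.1.1]{ABP04}}]\label{T:lift}
Let $M\subset\TT$ be a finitely generated $\ok[t]$-submodule with $\tau M\subset M$. If $h\in M$ and $h(\theta)=0$, then $h\in(t-\theta)M$.
\end{theorem}

The proof rests on the following lemma, which says that high twists separate the sizes of the values of suitably chosen functions.

\begin{lemma}\label{L:degrees}
Let $\laurent{\FF}{\pi}\subset\CC_\infty$ be a finite extension of $k_\infty$, with $\FF$ finite, and put $\deg:=-\ord_\pi$. Let $V\subset\TT$ be a free $\FF[t]$-module of rank $m$ consisting of series with coefficients in $\laurent{\FF}{\pi}$. Then there are $h_1,\ldots,h_m\in V$, pairwise distinct integers $\mu_j$ and integers $c_j\geq0$ such that
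\[
\deg h_j^{(n)}(\theta)=\mu_jq^n+c_j\qquad\text{for all large }n.
\]
\end{lemma}

\begin{proof}
Let $h=\sum a_it^i\in V$ be nonzero, and let $C$ be an upper bound for the numbers $\deg(a_i\theta^i)$. When the $a_i$ are expanded in $\pi$, a monomial $t^i\pi^{-\nu}$ can occur only if $i\deg\theta+\nu\leq C$. As $\deg\theta>0$, we may therefore write
\[
h=\sum_{\nu\leq\mu}p_\nu(t)\pi^{-\nu},\qquad p_\nu\in\FF[t],\quad p_\mu\neq0,\quad \deg p_\nu(\theta)\leq C-\nu.
\]
Note that $\deg p_\nu^{(n)}(\theta)=\deg_tp_\nu\cdot\deg\theta$ does not depend on $n$. In the sum $h^{(n)}(\theta)=\sum_\nu p_\nu^{(n)}(\theta)\pi^{-\nu q^n}$, the terms with $\nu<\mu$ thus have degree at most $C+(\mu-1)(q^n-1)$, which is less than $\mu q^n$ for large $n$. For such $n$ we get $\deg h^{(n)}(\theta)=\mu q^n+c$ with $c:=\deg p_\mu(\theta)\geq0$.

The expansion above embeds $V$ in $\laurent{\FF(t)}{\pi}$. By Gaussian elimination, the $\FF(t)$-span of $V$ has a basis of $m$ elements with pairwise distinct leading exponents $\mu$. Clearing denominators moves this basis into $V$.
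\end{proof}

\subsection{Proof of Theorem~\ref{T:lift}}
Being torsion-free, $M$ has a basis $\psi_1,\ldots,\psi_\ell$ over $\ok[t]$. The column vector $\psi=(\psi_i)$ satisfies $\psi^{(1)}=\Phi\psi$ for some $\Phi\in\Mat_\ell(\ok[t])$. It is enough to show that the $\psi_i(\theta)$ are linearly independent over $\ok$. Suppose instead that, after renumbering,
\[
\psi_\ell(\theta)=\sum_{i<\ell}\alpha_i\psi_i(\theta),\qquad\alpha_i\in\ok.
\]

Choose a finite extension $K$ of $k$ which contains the $\alpha_i$ and the coefficients of $\Phi$, and whose closure $\laurent{\FF}{\pi}$ in $\CC_\infty$ contains the coefficients of $\psi$. Adjoining $\FF$ to $K$ does not change the closure, so we may assume $\FF\subset K$. Then $K$ is a function field with constant field $\FF$, of genus $\gamma$ say, and $|\cdot|_\infty$ defines a place of $K$ of degree one. Let $B$ be the ring of elements of $K$ that are regular away from this single place. Its fraction field is $K$, and $\deg=-\ord_\pi$ is nonnegative on $B\setminus\{0\}$. For $\kappa\in\NN$ put
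\[
B_\kappa:=\{\beta\in B:\deg\beta<\kappa\},\qquad W_\kappa:=\sum_{i<\ell}B_\kappa\,\psi_i(\theta).
\]
The Riemann--Roch theorem gives
\begin{equation}\label{E:RR}
\kappa-\gamma\leq\dim_\FF B_\kappa\leq\kappa,\qquad\text{and so}\qquad\dim_\FF W_\kappa\leq(\ell-1)\kappa.
\end{equation}

Let $b_0\in B\setminus\{0\}$ be a common denominator of $\theta$, the $\alpha_i$ and the coefficients of $\Phi$. Put $b:=b_0^{e+1}$, where $e\geq0$ bounds the $t$-degrees of the entries of $\Phi$. Then the entries of $b^{q^i}\Phi^{(i)}(\theta)$ lie in $B$ and have degree at most a constant times $q^i$. We have
\[
\psi^{(n)}(\theta)=\Phi^{(n-1)}(\theta)\cdots\Phi^{(1)}(\theta)\,\Phi(\theta)\,\psi(\theta),
\]
and one more factor $b$ suffices to eliminate $\psi_\ell(\theta)$ from the right side. As $1+(1+q+\cdots+q^{n-1})\leq q^n$, there is a constant $C\in\NN$ such that
\begin{equation}\label{E:iterate}
b^{q^n}\psi_i^{(n)}(\theta)\in W_{Cq^n}\qquad(1\leq i\leq\ell,\ n\geq1).
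\end{equation}

Now fix an integer $H>\gamma$, and let $B_H[t]$ be the set of polynomials with coefficients in $B_H$. The $\FF[t]$-module $V:=\bigoplus_{i=1}^\ell B_H[t]\,\psi_i$ is free of rank $m\geq\ell(H-\gamma)$. Take $h_j,\mu_j,c_j$ as in Lemma~\ref{L:degrees} and put $c:=\max_jc_j$. For large $n$, write $Q:=q^n$ and consider
\[
U:=\sum_{j=1}^mB_{Q-c}\,h_j^{(n)}(\theta).
\]
The nonzero elements of the $j$-th summand have degrees in $[\mu_jQ,(\mu_j+1)Q)$. These intervals are disjoint, so the sum is direct and
\begin{equation}\label{E:lower}
\dim_\FF U\geq\ell(H-\gamma)(Q-c-\gamma).
\end{equation}

On the other hand, $h_j^{(n)}(\theta)$ is a sum of terms $\beta^Q\theta^\nu\psi_i^{(n)}(\theta)$ with $\beta\in B_H$ and $0\leq\nu\leq e'$, where $e'$ does not depend on $n$. For large $n$ we have $b_0^{e'}\beta^Q\theta^\nu\in B_{HQ}$, because $\deg\beta\leq H-1$. Hence \eqref{E:iterate} gives $b_0^{e'}b^Q\,U\subset W_{(H+C+1)Q}$, and by \eqref{E:RR}
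\begin{equation}\label{E:upper}
\dim_\FF U\leq(\ell-1)(H+C+1)Q.
\end{equation}
Comparing \eqref{E:lower} with \eqref{E:upper} as $n\to\infty$, we find $\ell(H-\gamma)\leq(\ell-1)(H+C+1)$. Since $C$ does not depend on $H$, this is false for large $H$. \qed

\section{The key identity}\label{S:key}

We now recover the values \eqref{E:vLi} from a solution of \eqref{E:system} in $\cK=\laurent{\ok}{1/t}$.

\subsection{Evaluation at $v$}
Put $z:=v^2/v(t)\in\cK$, a rational function whose value at $t=\theta$ is $v$. Each integer is the $t$-degree of exactly one product $t^iz^j$ with $0\leq i<\deg_tv(t)$. So every $f\in\cK$ has a unique expansion
\[
f=\sum_{j\geq j_0}c_j(t)z^j,\qquad c_j\in\ok[t],\quad\deg_tc_j<\deg_tv(t).
\]
Let $\|f\|\in[0,\infty]$ be the supremum of the $v$-adic absolute values of the coefficients of all the $c_j$. We define
\[
\cR_v^0:=\{f\in\cK:\|f\|<\infty\},\qquad\ev_v(f):=\sum_jc_j(\theta)v^j\in\CC_v\quad(f\in\cR_v^0).
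\]

\begin{lemma}\label{L:ev}
The following hold.
\begin{enumerate}
\item Let $f_i\in\cR_v^0$ have bounded norms, with $\deg_tf_i\to-\infty$. Then $\|\sum f_i\|\leq\sup\|f_i\|$ and $\ev_v(\sum f_i)=\sum\ev_v(f_i)$.
\item $\cR_v^0$ is a ring containing $\ok[t]$, on which $\|ff'\|\leq\|f\|\,\|f'\|$. The map $\ev_v$ is a $\ok$-algebra homomorphism with $\ev_v(t)=\theta$.
\item $\|(t-\theta^{q^i})^{-1}\|\leq|v|_v^{-2}$ for every $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each power of $z$ occurs in only finitely many $f_i$, which gives the inequality. If the expansion of $f$ begins at $z^{j_0}$, then $|\ev_v(f)|_v\leq\|f\|\,|v|_v^{j_0}$. Applying this to the tails of $\sum f_i$ gives the equality.

(2) Let $P\in\ok[t]$. Repeated division by $v(t)$ gives $P=\sum_{j\geq0}p_jv(t)^j=\sum_{j\geq0}v^{2j}p_jz^{-j}$, where $\deg_tp_j<\deg_tv(t)$ and the coefficients of $p_j$ are $\Fq$-linear combinations of those of $P$. Hence $\ev_v(P)=P(\theta)$, and $\|P\|$ is at most the largest $v$-adic absolute value of a coefficient of $P$. Multiplication by $z$ preserves norms and multiplies $\ev_v$ by $v$. The assertions now follow on applying (1) to $ff'=\sum_{j,l}c_jc'_lz^{j+l}$.

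(3) Since $v(\theta^{q^i})=v^{q^i}$, we have
\[
\frac{1}{t-\theta^{q^i}}=\frac{v(t)-v(\theta^{q^i})}{t-\theta^{q^i}}\cdot\frac{z}{v^2}\sum_{n\geq0}\bigl(v^{q^i-2}z\bigr)^n.
\]
The first factor lies in $A[t]$, and $q^i\geq2$.
\end{proof}

No nonzero element of $\Fq[t]$ vanishes at $\theta$. Therefore $\ev_v$ extends to a $\ok$-algebra homomorphism on the localization
\[
\cR_v:=\{f/a: f\in\cR_v^0,\ 0\neq a\in\Fq[t]\}\subset\cK.
\]

\subsection{Formula for the $v$-adic CMSPL's}
Keep the notation of Sec.~\ref{S:vMZV}. Put $D:=tI_d-T$, so that
\begin{equation}\label{E:D}
D^{-1}=\sum_{j=0}^{d_1-1}\frac{N^j}{(t-\theta)^{j+1}},\qquad\be_mD^{-1}=\frac{\be_m}{t-\theta}.
\end{equation}
Define $S_0:=I_d$ and $S_i:=S_{i-1}E^{(i-1)}(D^{(i)})^{-1}$ for $i\geq1$. The entries of $S_i$ are rational functions that are regular at $t=\theta$ and have $t$-degree at most $-i$. By Lemma~\ref{L:ev} and the twists of \eqref{E:D}, they have norm at most $|v|_v^{-2d_1i}$, and $\ev_v(S_i)=S_i(\theta)$.

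The next lemma is a residue formula of a known type (cf.~\cite{AT90, ANT20}); closed forms for the row $\be_1P_i$ appear in \cite{CM19, Ch23a}.

\begin{lemma}\label{L:residue}
We have $\be_1P_i=\be_1S_i(\theta)$ for all $i\geq0$.
\end{lemma}

\begin{proof}
Put $R_i:=D^{-1}S_i$, and let $\Res$ denote the residue at $t=\theta$. Then $\Res R_0=I_d$. For $i\geq1$, taking residues in $DR_i=S_i$ and in $R_iD^{(i)}=R_{i-1}E^{(i-1)}$ gives
\[
T\Res R_i=\Res(tR_i)=(\Res R_i)\,T^{(i)}+(\Res R_{i-1})\,E^{(i-1)}.
\]
This is \eqref{E:log}, so $P_i=\Res R_i$. Now multiply by $\be_1$ and use \eqref{E:D}.
\end{proof}

\begin{theorem}\label{T:key}
Let $\fs\in\NN^r$ and $\bu\in\ok^r$ with $\|\bu\|_v\leq1$. Then \eqref{E:system} has a solution $(f_1,\ldots,f_r)\in\cR_v^r$ with
\[
\ev_v(f_1)=\Lis_{\tilde\fs}(\tilde\bu)_v.
\]
\end{theorem}

\begin{proof}
Let $[t]=T+E\tau$ act on $\cK^d$. This action commutes with multiplication by elements of $\Fq[t]$. The operator $E\tau D^{-1}$ lowers $t$-degrees, and its $i$-th power is $S_i\tau^i$. Hence $t-[t]=(1-E\tau D^{-1})D$ is bijective, with
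\begin{equation}\label{E:resolvent}
(t-[t])^{-1}=D^{-1}\sum_{i\geq0}S_i\tau^i.
\end{equation}
We put
\[
\by=(y_{m,j}):=(t-[t])^{-1}\bv,\qquad f_m:=(-1)^{r-m}(t-\theta)\,y_{m,d_m}.
\]
(The vector $\by$ is a formal analogue of an Anderson generating function; cf.~\cite{EP14}.)

We first check \eqref{E:system}, by reading $D\by=E\by^{(1)}+\bv$ row by row. The rows $(m,j)$ with $j<d_m$ say that $y_{m,j+1}=(t-\theta)y_{m,j}$, whence $y_{m,1}=(-1)^{r-m}(t-\theta)^{-d_m}f_m$. The row $(m,d_m)$ then becomes
\[
f_m=\sum_{n=m}^ru_m\cdots u_{n-1}\frac{f_n^{(1)}}{(t-\theta^q)^{d_n}}+u_m\cdots u_r.
\]
With $f_{r+1}:=1$, this gives $f_m-u_mf_{m+1}=(t-\theta^q)^{-d_m}f_m^{(1)}$, as required.

Next take a nonzero $a\in\Fq[t]$ such that $\bx:=[a]\bv$ has $\|\bx\|_v<1$. We can write $a(t)-[a]=(t-[t])\Delta$, where $\Delta$ is a polynomial over $\Fq$ in the commuting operators $t$ and $[t]$. Then $a(t)\by=(t-[t])^{-1}\bx+\Delta\bv$, and $\Delta\bv\in\ok[t]^d$. By \eqref{E:D} and \eqref{E:resolvent},
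\[
(-1)^{r-m}a(t)f_m=\sum_{i\geq0}\be_mS_i\,\bx^{(i)}+(t-\theta)\,\be_m\Delta\bv.
\]
The $i$-th term of the sum has $t$-degree at most $-i$ and norm at most $|v|_v^{-2d_1i}\|\bx\|_v^{q^i}$, which tends to $0$. So Lemma~\ref{L:ev} shows that $f_m\in\cR_v$, and that $\ev_v$ may be applied term by term. For $m=1$ we obtain
\[
(-1)^{r-1}a(\theta)\ev_v(f_1)=\sum_{i\geq0}\be_1S_i(\theta)\,\bx^{(i)}=\sum_{i\geq0}\be_1P_i\,\bx^{(i)}
\]
by Lemma~\ref{L:residue}. In view of \eqref{E:vLi}, this is the desired identity.
\end{proof}

\section{Main theorem and proof}\label{S:main}

\subsection{Comparison of the two solutions}
Twisting preserves $\deg_t$ on $\cK$. Consequently, for $y\in\cK$ and $w\in\NN$,
\begin{equation}\label{E:degree}
y^{(1)}=(t-\theta^q)^wy\quad\Longrightarrow\quad y=0.
\end{equation}

\begin{lemma}\label{L:transfer}
For $1\leq i\leq n$, let $w_i\in\NN$ and $\lambda_i\in\ok+\sum_{j>i}\ok X_j$. Suppose that $F\in\TT^n$ and $f\in\cK^n$ both solve
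\begin{equation}\label{E:big}
Y_i^{(1)}=(t-\theta^q)^{w_i}\bigl(Y_i-\lambda_i(Y)\bigr)\qquad(1\leq i\leq n).
\end{equation}
If $P\in\ok(t)[X_1,\ldots,X_n]$ and $P(F)=0$, then $P(f)=0$.
\end{lemma}

\begin{proof}
Order the monomials lexicographically with $X_1>\cdots>X_n$; this is a well-ordering. Suppose that $P$ is a counterexample whose leading monomial $X_1^{\nu_1}\cdots X_n^{\nu_n}$ is as small as possible, and scale it to have leading coefficient $1$. As $P(F)=0$, it is not constant, so $w:=\sum\nu_iw_i>0$.

Form $P^*$ from $P$ by twisting its coefficients and then substituting $(t-\theta^q)^{w_i}(X_i-\lambda_i)$ for each $X_i$. Then $P^*(Y)=P(Y)^{(1)}$ for both $Y=F$ and $Y=f$. Moreover, $P^*$ has the same leading monomial as $P$, with coefficient $(t-\theta^q)^w$. The polynomial $P^*-(t-\theta^q)^wP$ thus vanishes at $F$ and involves only smaller monomials, so it vanishes at $f$ by minimality. This says that $P(f)^{(1)}=(t-\theta^q)^wP(f)$. By \eqref{E:degree} we get $P(f)=0$, a contradiction.
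\end{proof}

\subsection{Proof of Theorems~\ref{T:1} and~\ref{T:2}}
Let $\oL\subset\CC_\infty$ be the $\ok$-algebra generated by the values $\Lis_\fs(\bu)$, for all indices $\fs$ and all $\bu\in\DD_\fs$. As in \cite{CCM22}, we construct the homomorphism on the whole of this algebra.

\begin{theorem}\label{T:phi}
There is a $\ok$-algebra homomorphism $\phi_v\colon\oL\to\CC_v$ such that $\phi_v(\Lis_\fs(\bu))=\Lis_\fs(\bu)_v$ for every index $\fs$ and every $\bu\in\DD_\fs$.
\end{theorem}

\begin{proof}
We must show that a polynomial relation among finitely many generators of $\oL$ also holds for their $v$-adic counterparts. Write the systems \eqref{E:system} of these generators one after another; the result has the form \eqref{E:big}. Lemma~\ref{L:F} and Theorem~\ref{T:key} supply solutions $F\in\TT^n$ and $f\in\cR_v^n$. Each of the generators is a coordinate of $F(\theta)$, and its $v$-adic counterpart is the same coordinate of $\ev_v(f)$.

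Let $g\in\ok[X_1,\ldots,X_n]$ satisfy $g(F(\theta))=0$. Let $M$ be the $\ok[t]$-span of the monomials in $F_1,\ldots,F_n$ whose total degree is at most that of $g$. By \eqref{E:big} we have $\tau M\subset M$. So Theorem~\ref{T:lift} provides $P\in\ok[t][X_1,\ldots,X_n]$ with
\[
g(F)=(t-\theta)P(F).
\]
By Lemma~\ref{L:transfer}, we also have $g(f)=(t-\theta)P(f)$. Applying $\ev_v$ yields $g(\ev_v(f))=0$.
\end{proof}

By \eqref{E:MZV} and \eqref{E:vMZV}, we have $\zeta_A(\fs)\in\oL$ and $\phi_v(\zeta_A(\fs))=\zeta_A(\fs)_v$ for every index $\fs$. This proves Theorem~\ref{T:1}. Applying $\phi_v$ to \eqref{E:shuffle} gives Theorem~\ref{T:2}~(1). By \eqref{E:shuffle} again, $\oZ$ is a subalgebra of $\oL$, and its image under $\phi_v$ is $\oZ_v$. This gives Theorem~\ref{T:2}~(2), except for the assertion on the kernel, which we verify next.

\subsection{An example}
In \cite{CCM22} the vanishing of $\zeta_A(q-1)_v$ is taken from \cite{Go79, AT90}. It can also be read off from the difference equation. For $\fs=(q-1)$ and $\bu=(1)$, the system \eqref{E:system} is $Y^{(1)}=(t-\theta^q)^{q-1}(Y-1)$. The rational function
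\[
f=\frac{(t-\theta)^q}{t^q-t}
\]
solves it, since $f-1=(t-\theta^q)/(t^q-t)$. By \eqref{E:degree} there is no other solution in $\cK$. Theorem~\ref{T:key} therefore gives $\Lis_{q-1}(1)_v=\ev_v(f)=0$. Carlitz's evaluation of power sums gives $\zeta_A(s)=\Lis_s(1)$ for $1\leq s\leq q$ (see \cite{AT90, T04}). Hence $\zeta_A(q-1)_v=\phi_v(\zeta_A(q-1))=0$ for every $v$, and the proof of Theorem~\ref{T:2} is complete. \qed

\begin{thebibliography}{CGM21}

\bibitem[AF23]{AF23}
B.~Adamczewski and C.~Faverjon, \emph{A new proof of Nishioka's theorem in Mahler's method}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 1011--1028.

\bibitem[ABP04]{ABP04}
G.~W. Anderson, W.~D. Brownawell and M.~A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), 237--313.

\bibitem[AT90]{AT90}
G.~W. Anderson and D.~S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

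\bibitem[AT09]{AT09}
G.~W. Anderson and D.~S. Thakur, \emph{Multizeta values for $\Fq[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. IMRN (2009), 2038--2055.

\bibitem[ANT20]{ANT20}
B.~Angl\`es, T.~Ngo Dac and F.~Tavares Ribeiro, \emph{On special $L$-values of $t$-modules}, Adv. Math. \textbf{372} (2020), 107313.

\bibitem[C14]{C14}
C.-Y. Chang, \emph{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem[CCM22]{CCM22}
C.-Y. Chang, Y.-T. Chen and Y.~Mishiba, \emph{Algebra structure of multiple zeta values in positive characteristic}, Camb. J. Math. \textbf{10} (2022), 743--783; arXiv:2007.08264.

\bibitem[CGM21]{CGM21}
C.-Y. Chang, N.~Green and Y.~Mishiba, \emph{Taylor coefficients of Anderson--Thakur series and explicit formulae}, Math. Ann. \textbf{379} (2021), 1425--1474.

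\bibitem[CM19]{CM19}
C.-Y. Chang and Y.~Mishiba, \emph{On multiple polylogarithms in characteristic $p$: $v$-adic vanishing versus $\infty$-adic Eulerianness}, Int. Math. Res. Not. IMRN (2019), 923--947.

\bibitem[CM21]{CM21}
C.-Y. Chang and Y.~Mishiba, \emph{On a conjecture of Furusho over function fields}, Invent. Math. \textbf{223} (2021), 49--102.

\bibitem[Ch23a]{Ch23a}
Y.-T. Chen, \emph{Integrality of $v$-adic multiple zeta values}, Publ. Res. Inst. Math. Sci. \textbf{59} (2023), 123--151.

\bibitem[Ch23b]{Ch23b}
Y.-T. Chen, \emph{A $v$-adic variant of Anderson--Brownawell--Papanikolas linear independence criterion and its application}, arXiv:2308.05825.

\bibitem[D06]{D06}
L.~Denis, \emph{Ind\'ependance alg\'ebrique de logarithmes en caract\'eristique $p$}, Bull. Austral. Math. Soc. \textbf{74} (2006), 461--470.

\bibitem[EP14]{EP14}
A.~El-Guindy and M.~A. Papanikolas, \emph{Identities for Anderson generating functions for Drinfeld modules}, Monatsh. Math. \textbf{173} (2014), 471--493.

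\bibitem[F04]{F04}
H.~Furusho, \emph{$p$-adic multiple zeta values I. $p$-adic multiple polylogarithms and the $p$-adic KZ equation}, Invent. Math. \textbf{155} (2004), 253--286.

\bibitem[FJ07]{FJ07}
H.~Furusho and A.~Jafari, \emph{Regularization and generalized double shuffle relations for $p$-adic multiple zeta values}, Compos. Math. \textbf{143} (2007), 1089--1107.

\bibitem[Go79]{Go79}
D.~Goss, \emph{$v$-adic zeta functions, $L$-series and measures for function fields}, Invent. Math. \textbf{55} (1979), 107--119.

\bibitem[IKZ06]{IKZ06}
K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem[M26]{M26}
D.~Matsuzuki, \emph{Algebraic independence of $v$-adic Carlitz multiple polylogarithms via period interpretations}, arXiv:2611.25267.

\bibitem[P08]{P08}
M.~A. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

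\bibitem[T04]{T04}
D.~S. Thakur, \emph{Function field arithmetic}, World Scientific, River Edge, NJ, 2004.

\bibitem[T10]{T10}
D.~S. Thakur, \emph{Shuffle relations for function field multizeta values}, Int. Math. Res. Not. IMRN (2010), 1973--1980.

\bibitem[Ts26]{Ts26}
H.-C. Tsui, \emph{Graded structures of $v$-adic Carlitz multiple polylogarithms and $v$-adic multiple zeta values}, arXiv:2610.25063.

\bibitem[Yu97]{Yu97}
J.~Yu, \emph{Analytic homomorphisms into Drinfeld modules}, Ann. of Math. (2) \textbf{145} (1997), 215--233.

\end{thebibliography}

\end{document}
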